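\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{notation}
 {\begin{list}{}{\setlength{\labelwidth}{4em}\setlength{\labelsep}{1em}%
  \setlength{\leftmargin}{5em}\setlength{\itemsep}{0pt}}}
 {\end{list}}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Kbar}{{\bar K}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Supp}{\operatorname{Supp}}

\begin{document}

\title[The height bound for iterates of rational maps]
{An elementary proof of the height bound for iterates of rational self-maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
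\subjclass[2020]{Primary: 37P15; Secondary: 37P30, 37P55, 11G50}
\keywords{dynamical degree; arithmetic degree; Weil height}

\begin{abstract}
Let $f$ be a dominant rational self-map of a projective variety $X$ over a
number field or the function field of a curve, with dynamical degree
$\delta_f$, and let $h_X\ge1$ be an ample height. We give a short proof of the
Kawaguchi--Silverman--Matsuzawa bound
\[
  h_X\circ f^n\ll(\delta_f+\epsilon)^n h_X,
\]
uniformly on the points with a well-defined orbit. The reason is that on a
projectively normal variety, a rational self-map of degree $d$ is given by
forms of degree $d$ near every point where it is defined. This follows from a
classical cone construction, and afterwards the only arithmetic needed is the
triangle inequality.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a projective variety of dimension $N\ge1$, and let
$f:X\dashrightarrow X$ be a dominant rational map. Kawaguchi and
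Silverman~\cite{KS} compare the growth of heights along the orbits of $f$ with
the growth of divisor classes under pull-back. Their standing hypothesis is that
\begin{equation}\label{eqn:hyp}
  \text{$X$ is smooth, or $X$ is normal and $f$ is a morphism,}\tag{$*$}
\end{equation}
so that each iterate of $f$ acts on the real N\'eron--Severi space $\NS(X)_\RR$.

\begin{definition}
Assume~\eqref{eqn:hyp}, and write $\rho$ for the spectral radius of an operator
on $\NS(X)_\RR$. The \emph{dynamical degree} of $f$ is
\[
  \delta_f=\lim_{n\to\infty}\rho\bigl((f^n)^*\bigr)^{1/n}.
\]
\end{definition}

The following notation is in force throughout.
\begin{notation}
\item[$K$] A number field or a one-dimensional function field, of any
  characteristic. All varieties, maps, points and forms are taken over an
  algebraic closure $\Kbar$.
\item[$h_X$] A Weil height on $X(\Kbar)$ attached to an ample divisor.
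\item[$h_X^+$] The function $\max\{h_X,1\}$.
\item[$I_g$] The indeterminacy locus of a rational map $g$.
\item[$X_f(\Kbar)$] The points $P$ with $f^n(P)\notin I_f$ for every $n\ge0$.
\end{notation}

Our purpose is to give a simple proof of the main theorem of~\cite{KS}.

\begin{theorem}\label{thm:main}
Assume~\eqref{eqn:hyp}. For each $\epsilon>0$ there is a constant
$C=C(X,h_X,f,\epsilon)$ such that
\[
  h_X^+\bigl(f^n(P)\bigr)\le C(\delta_f+\epsilon)^n h_X^+(P)
  \quad\text{for all $n\ge0$ and $P\in X_f(\Kbar)$.}
\]
\end{theorem}

For $X=\PP^N$, this is essentially due to Silverman~\cite{Sil}, whose argument
rests on applying the triangle inequality to one large iterate of $f$. The
general argument in~\cite{KS} has a gap, noticed by Sano: one of its constants
depends on the chosen iterate; see the introductions of~\cite{Mat}
and~\cite{HuSong}. The first complete proof is Matsuzawa's~\cite{Mat}. It uses a
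resolution of indeterminacy, the negativity lemma, the estimate
$O\bigl(\sqrt{h_X^+}\bigr)$ for heights of numerically trivial divisors (along
with its counterpart on the resolution), and a nonlinear recursion to control
the resulting errors. Xie~\cite{XieDML} gave another proof, valid for all
projective varieties, by way of a uniform weak dynamical Mordell--Lang theorem.
Hu and Song~\cite{HuSong} have recently replaced $(\delta_f+\epsilon)^n$ with a
polynomial in $n$ times $\delta_f^n$, using the arithmetic Hodge index theorem
in the number field case. We do not reprove their refinement.

None of these tools is needed for Theorem~\ref{thm:main}. We show that the
argument for $\PP^N$ works on every normal variety. For a suitable embedding of
$X$, with hyperplane section $H$ and standard height $h$, put
$\deg(g)=g^*H\cdot H^{N-1}$. Proposition~\ref{prop:height} says that a dominant
rational self-map $g$ is given by forms of degree $\deg(g)$ near each point
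outside $I_g$, and therefore
\begin{equation}\label{eqn:key}
  h\bigl(g(P)\bigr)\le\deg(g)\,h(P)+O_g(1)\quad\text{for all $P\notin I_g$.}
\end{equation}
The error is bounded and there is no exceptional set, so~\eqref{eqn:key} can
simply be iterated. We do this in Section~\ref{sec:orbit}, taking for $g$ an
iterate of $f$ that is selected in Section~\ref{sec:iterate}.

Taking $n$th roots in Theorem~\ref{thm:main} and letting $\epsilon\to0$ bounds
the upper arithmetic degree.

\begin{corollary}\label{cor:alpha}
Assume~\eqref{eqn:hyp}. Every $P\in X_f(\Kbar)$ satisfies
\[
  \overline\alpha_f(P):=\limsup_{n\to\infty}h_X^+\bigl(f^n(P)\bigr)^{1/n}
  \le\delta_f.
\]
\end{corollary}

This corollary was extended to singular varieties
in~\cite[Proposition~3.11]{JSXZ}. It also has proofs by intersection theory on
a model of $X$; see~\cite{XieP} for function fields and~\cite{Song} for number
fields.

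\section{Remarks on the method}\label{sec:remarks}

The three remarks in this section concern sources and scope. The proof does not
depend on them.

\begin{remark}
With an unspecified coefficient in place of $\deg(g)$,
inequality~\eqref{eqn:key} is well known; see~\cite[Lemma~3.8]{JSXZ}. The plan
of controlling that coefficient uniformly in $g$, and then fixing a large
iterate, is the plan of~\cite{Sil,Mat}. Our contribution is to obtain this
control from Lemma~\ref{lem:cone}. That lemma is the classical device of
cutting out a variety by cones, as in Mumford~\cite{Mum}. Cones also enter
Truong's work on dynamical degrees~\cite{Tru}, through Chow's moving lemma. The
idea of pulling back sections in order to avoid blowups appears
in~\cite[Section~7]{KS}. Finally, the comparison~\eqref{eqn:compare} is known
from~\cite[Proposition~1.2]{Gue} and~\cite[Section~3]{KS}; we prove it directly.
\end{remark}

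\begin{remark}
The coefficient in~\eqref{eqn:key} is wasteful, since the identity map has
degree $\deg X$. Some waste is the price of a bounded error. Indeed, if $g$ is
translation by a point of positive canonical height on a smooth Weierstrass
cubic, then $\deg(g)/\deg X=1$, yet $h\circ g-h$ is not bounded above. The
factor $\deg X$ does no harm because it is the same for all iterates of~$f$.
\end{remark}

\begin{remark}
Without~\eqref{eqn:hyp}, the dynamical degree of a map of a normal variety is
defined as $\lim\deg(f^n)^{1/n}$; see~\cite{Dang,Tru}. With that definition,
Theorem~\ref{thm:orbit} gives the bound of Theorem~\ref{thm:main} at once, and
Section~\ref{sec:iterate} can be skipped. If $X$ is not normal, let
$\nu:X'\to X$ be its normalization. By the universal property, the lift $f'$ of
$f$ is regular on $\nu^{-1}(X\smallsetminus I_f)$, so points of $X_f(\Kbar)$
lift to $X'_{f'}(\Kbar)$. Moreover $h_X\circ\nu$ is an ample height, and $f$ and
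$f'$ have the same dynamical degree. Thus we also recover Xie's extension of
Theorem~\ref{thm:main} to all projective varieties.
\end{remark}

\section{The degree of a rational map}\label{sec:degree}

In this section we fix an embedding and recall how divisors are pulled back.
From now on $X$ is normal.

Embed $X$ in $\PP^M$ by the complete linear system of a multiple of the ample
divisor that defines $h_X$. For a suitable multiple, $X$ is projectively
normal, so that every global section of $\Ocal_X(d)$, $d\ge1$, is the
restriction of a form of degree~$d$ \cite[Exercise~II.5.14]{Har}. Let
$x_0,\dots,x_M$ be the coordinates, let $H_i=\dv(x_i)$ be the corresponding
hyperplane sections of $X$, and let $h\ge0$ be the standard height on $\PP^M$.
On $X$, the function $h$ differs from a positive multiple of $h_X$ by a bounded
amount.

The degree of a Weil divisor $E=\sum m_ZZ$ on $X$ is
$\deg E=\sum m_Z\deg Z$. It equals $E\cdot H_0^{N-1}$, so it vanishes on
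principal divisors and defines a linear form on $\NS(X)_\RR$.

Let $g:X\dashrightarrow X$ be dominant. Since $X$ is normal, $I_g$ has
codimension at least two. For a Cartier divisor $D$, the Weil divisor $g^*D$ is
obtained by pulling $D$ back to $X\smallsetminus I_g$ and taking the closure.
This operation is additive, preserves effectivity, and sends $\dv(u)$ to
$\dv(u\circ g)$. If $X$ is smooth or $g$ is a morphism, then $g^*D$ is again
Cartier, and its class gives the action of $g^*$ on $\NS(X)_\RR$. Since some
coordinate of $g(P)$ is nonzero,
\begin{equation}\label{eqn:free}
  \text{each $P\notin I_g$ lies outside $\Supp(g^*H_j)$ for some $j$.}
\end{equation}

\begin{definition}
The \emph{degree} of $g$, written $\deg(g)$, is the common degree of the
linearly equivalent effective divisors $g^*H_0,\dots,g^*H_M$.
\end{definition}

We have $\deg(g)\ge1$. Otherwise each function $(x_i/x_0)\circ g$ would have
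divisor zero, and $g$ would be constant.

\section{A degree estimate for one iterate}\label{sec:iterate}

Here we pass from spectral radii to degrees. This is the only use
of~\eqref{eqn:hyp}.

\begin{proposition}\label{prop:iterate}
Assume~\eqref{eqn:hyp}, and let $\mu>\delta_f$. Then $\deg(f^k)<\mu^k$ for
some~$k\ge1$.
\end{proposition}

\begin{proof}
Choose $\ell\ge1$ such that $g=f^\ell$ satisfies $\rho(g^*)<\mu^\ell$. For
$m\ge1$, the divisor
\[
  \Delta=(g^*)^mH_j-(g^m)^*H_j
\]
does not depend on $j$, because both operators send $\dv(u)$ to
$\dv(u\circ g^m)$. By~\eqref{eqn:free} applied to $g^m$, any given prime
divisor is absent from $(g^m)^*H_j$ for some $j$. As $(g^*)^mH_j$ is effective,
it follows that $\Delta\ge0$. Hence
\begin{equation}\label{eqn:compare}
  \deg(g^m)\le\deg\bigl((g^*)^mH_0\bigr).
\end{equation}
The operators $\mu^{-\ell m}(g^*)^m$ on $\NS(X)_\RR$ tend to zero, so the right
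side of~\eqref{eqn:compare} is $o(\mu^{\ell m})$. Take $k=\ell m$ with $m$
large.
\end{proof}

\section{A height estimate for one map}\label{sec:height}

We next prove~\eqref{eqn:key}. Recall that if $F_0,\dots,F_M$ are forms of
degree $d$, then
\begin{equation}\label{eqn:triangle}
  h\bigl([F_0(P),\dots,F_M(P)]\bigr)\le d\,h(P)+O(1)
\end{equation}
at all points $P$ where they do not all vanish;
cf.~\cite[Theorem~B.2.5(a)]{HS}. Indeed, at each place $v$ the triangle
inequality gives $\max_i|F_i(x)|_v\le c_v\max_j|x_j|_v^d$, where $c_v$ is the
largest absolute value of a coefficient, multiplied by the number of monomials
if $v$ is archimedean. One then takes logarithms and sums over~$v$.

\begin{proposition}\label{prop:height}
Let $g:X\dashrightarrow X$ be a dominant rational map, and let $d=\deg(g)$.
Every point outside $I_g$ has an open neighborhood in $X$ on which $g$ is given
by forms of degree $d$ with no common zero. Consequently, there is a constant
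$c_g\ge0$ such that
\[
  h\bigl(g(P)\bigr)\le d\,h(P)+c_g
  \quad\text{for all $P\in(X\smallsetminus I_g)(\Kbar)$.}
\]
\end{proposition}

The following lemma supplies a common denominator for the coordinates of~$g$.

\begin{lemma}\label{lem:cone}
Let $E$ be an effective Weil divisor of degree $d$ on $X$, and let $P$ be a
point of $X$ outside $\Supp(E)$. There is a form $F$ of degree $d$ such that
$F(P)\ne0$ and $\dv(F)\ge E$ on $X$.
\end{lemma}

\begin{proof}
By taking products, we may assume that $E$ is a prime divisor. The lines
joining $P$ to the points of $E$ sweep out a closed cone of dimension $N$ in
$\PP^M$. Choose linear forms $y_0,\dots,y_N$ with no common zero on this cone,
and let $\pi=[y_0,\dots,y_N]$. The center of the projection $\pi$ misses $E$,
so $\pi(E)$ is a hypersurface $\{G=0\}$ in $\PP^N$ of degree at most $d$. The
center also misses each of the lines, so $\pi$ is injective on each of them,
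and hence $\pi(P)\notin\pi(E)$. Thus $G(y_0,\dots,y_N)$ vanishes on $E$ but not
at $P$. To make its degree exactly $d$, multiply it by a power of a linear form
that does not vanish at~$P$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:height}]
Let $P\notin I_g$. By~\eqref{eqn:free} there is a $j$ with
$P\notin\Supp(g^*H_j)$. Lemma~\ref{lem:cone} gives a form $F$ of degree $d$
with $F(P)\ne0$ and $\dv(F)\ge g^*H_j$. For $0\le i\le M$, the rational section
\[
  F_i=F\cdot\bigl((x_i/x_j)\circ g\bigr)
\]
of $\Ocal_X(d)$ has divisor $\dv(F)-g^*H_j+g^*H_i\ge0$. It is therefore
regular, since $X$ is normal, and so it is the restriction of a form of degree
$d$. As $F_j=F$, we have $g=[F_0,\dots,F_M]$ on the neighborhood $\{F\ne0\}$
of~$P$.

Finitely many such neighborhoods cover the noetherian space
$X\smallsetminus I_g$. Apply~\eqref{eqn:triangle} on each of them, and take the
largest constant.
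\end{proof}

\section{A height estimate along orbits}\label{sec:orbit}

It remains to iterate. Theorem~\ref{thm:main} is the case
$\mu=\delta_f+\epsilon$ of the next statement, whose hypothesis is then
supplied by Proposition~\ref{prop:iterate}.

\begin{theorem}\label{thm:orbit}
Let $f$ be a dominant rational self-map of the normal projective variety $X$,
and let $\mu>0$ satisfy $\deg(f^k)<\mu^k$ for some $k\ge1$. There is a constant
$C=C(X,h_X,f,\mu)$ such that
\[
  h_X^+\bigl(f^n(P)\bigr)\le C\mu^nh_X^+(P)
  \quad\text{for all $n\ge0$ and $P\in X_f(\Kbar)$.}
\]
\end{theorem}

\begin{proof}
The set $X_f(\Kbar)$ is stable under $f$, and every iterate of $f$ is defined
on it. All inequalities below are between functions on this set.

Proposition~\ref{prop:height} gives $h\circ f^k\le\mu^kh+c$ for some constant
$c$. Since $\deg(f^k)\ge1$, we have $\mu>1$, so we can choose $b\ge1$ with
$c+b\le\mu^kb$. The shifted height $h'=h+b\ge1$ then satisfies
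\[
  h'\circ f^k\le\mu^kh'.
\]
Applying Proposition~\ref{prop:height} to the finitely many maps $f^r$ with
$0\le r<k$, we find a constant $C'$ such that $h'\circ f^r\le C'h'$ for all of
them. Writing $n=qk+r$ with $0\le r<k$, we obtain
\[
  h'\circ f^n\le\mu^{qk}\,h'\circ f^r\le C'\mu^nh'.
\]
The ratio $h'/h_X^+$ lies between two positive constants, and none of the
choices made depends on $n$ or $P$. This proves Theorem~\ref{thm:orbit}, and
hence Theorem~\ref{thm:main}.
\end{proof}

\end{document}
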